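# The Price of Equilibrium in Three-Sided Delivery Platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A delivery platform matches buyers, stores and couriers. In the model of Gonczarowski, Ma and Parkes, competitive equilibria need not exist, and every market-clearing equilibrium with tips can have negative welfare. When unsold stores may keep a positive price, the best known guarantee is a $1/N$ fraction of the optimal welfare, where $N$ is the size of the smallest side.

We show that the right fraction is $\Theta(1/\log N)$. In every market, the platform can list a subset of the stores so that an exact competitive equilibrium exists and attains a $1/\lceil\log_2(N+1)\rceil$ fraction of the optimal welfare. No buyer or courier is excluded, and the outcome is a with-tip equilibrium that needs no subsidy. For competitive equilibria this fraction is exactly optimal whenever $N+1$ is a power of two. For with-tip equilibria it is optimal up to a constant factor, even under unlimited subsidies. In polynomial time we obtain an $\Omega(1/\sqrt N)$ fraction, and a $1/5$ fraction if the platform can also choose which couriers to admit.

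## 1 Introduction

A transaction on a delivery platform needs a buyer, a store and a courier. The platform posts purchase prices and delivery compensations, and buyers may add tips before a courier accepts an order. In a two-sided market, prices always support an efficient matching (Shapley and Shubik, 1971). With three sides this fails, because any two participants in a trade are complements for the third.

Gonczarowski, Ma and Parkes (2025), henceforth GMP, model such platforms and introduce *with-tip equilibria*. They prove that efficient equilibria exist when delivery costs decompose in one of two ways, or when buyers are single-minded. For general markets, their work leaves three difficulties.

1. Existence relies on the platform subsidizing deliveries, and on leaving stores' incentives out of the model.
2. If unsold stores must have price zero, every equilibrium can have negative welfare (their Example 4.1).
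3. If that requirement is dropped, the only known guarantee comes from executing the single best trade (their Appendix B.1).

GMP pose equilibria with store incentives, equilibria without subsidy, and algorithms with good welfare in every market as open problems. By the second difficulty, a general welfare guarantee requires some relaxation of market clearing. We use the one from their appendix: the platform may price a store out of the market or, equivalently, decline to list it. We ask two questions.

1. How much welfare can an equilibrium guarantee, with no assumptions on valuations or costs?
2. How much of that guarantee survives if the platform must balance its budget and respect the incentives of the stores it lists?

The answer to the first is a logarithmic fraction. The answer to the second is all of it, up to a constant factor.

### 1.1 Our Results

Let $N$ be the size of the smallest side and $\mathit{OPT}$ the optimal welfare. In Section 2 we define a *curated equilibrium*: a competitive equilibrium of the market formed by all buyers, all couriers and the listed stores. Every curated equilibrium can be implemented as a subsidy-free with-tip equilibrium.

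In Section 3 we prove that every market has a curated equilibrium in which at least half of the stores receive what they demand at the equilibrium prices. From this we derive our main guarantee, a curated equilibrium with welfare at least
$$\mathit{OPT}/\lceil\log_2(N+1)\rceil .$$
If the surpluses of the optimal trades lie within a factor $R$ of each other, the loss factor is at most $\lceil\log_2R\rceil+2$, whatever the size of the market. A platform that seeks profit can earn $\Omega(\mathit{OPT}/\log N)$. The proof applies Brouwer's theorem to a modified demand, which weights each store by the margin between its best and second-best options.

In Section 4 we prove matching lower bounds. For curated equilibria, the worst-case ratio lies between $\lfloor\log_2(N+1)\rfloor$ and $\lceil\log_2(N+1)\rceil$. With-tip equilibria are far more permissive, since subsidies can make busy couriers too expensive to lure away. We nevertheless construct markets in which all of them lose a factor $\Omega(\log N)$.

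In Section 5 we give polynomial-time algorithms. The table shows the resulting ratios of optimal to equilibrium welfare.

| The platform controls | Best equilibrium, worst case | In polynomial time |
|---|---|---|
| neither stores nor couriers | no guarantee (GMP) | no guarantee |
| which stores are listed | $\Theta(\log N)$, previously at most $N$ | $O(\sqrt N)$, previously $N$ |
| stores and couriers | at most $5$ | $5$ (randomized) |

The logarithmic guarantee is an existence theorem. We do not know how to attain it in polynomial time by listing stores alone.

### 1.2 Related Work

Three-sided markets can lack stable outcomes, both without transfers (Alkan, 1988) and with them (Quint, 1991). GMP restore existence through subsidies and tips, and the version of their work in Ma (2026) also treats profit maximization. We know of no earlier improvement on their factor $N$.

Other work restores equilibrium by perturbing supply (Budish, 2011) or by bundling goods (Feldman, Gravin and Lucier, 2016). Huang, Li and Zhang (2005) and Chen and Rudra (2008) study prices that satisfy only a fraction of single-minded bidders, and the latter prove that two thirds is attainable. Koh and Sanità (2020) stabilize weighted matching games on graphs by deleting vertices, and keep two thirds of the value. In our setting coalitions have three members, and deletions are confined to one side.

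The closest mathematical precedent is in fair division. Cloutier, Nyman and Su (2010) show that two players who each want one piece from each of two cakes may have no envy-free division. Nyman, Su and Zerbib (2020) prove that, given $2r-1$ players, two cakes can be cut into $r$ pieces each so that $r$ players prefer disjoint pairs. Theorem 3.1 is a market counterpart of their result, and it shares their idea of finding a fractional matching in which each player uses one pair. Here the number of trades is endogenous, everyone has an outside option, and unmatched agents must have price zero. Our bound on the number of indifferent stores is a dimension count in the tradition of Starr (1969).

Guruswami et al. (2005) use reserve prices to obtain a logarithmic envy-free revenue guarantee for unit-demand buyers. Corollary 3.5 carries this to three sides. Our algorithms read prices from the dual of a linear program with reduced capacities, as in Cheung and Swamy (2008). One of them rounds with the independent-transversal algorithm of Graf, Harris and Haxell (2021), which builds on Haxell (2001) and Aharoni, Berger and Ziv (2007).

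## 2 Model

We use the model of GMP. There are sets $B$, $S$ and $D$ of $m$ buyers, $n$ stores and $l$ couriers, and $N=\min\{m,n,l\}$. Buyer $b$ has value $v_b(s)\ge0$ for store $s$. Courier $d$ has finite cost $c_d(b,s)\ge0$ for delivering the *order* $(b,s)$. Store costs are normalized to zero. The *surplus* of the trade $(b,s,d)$ is
$$g(b,s,d)=v_b(s)-c_d(b,s).$$
Every real function $g$ arises this way, by taking all values equal to a large constant. An *allocation* $\mathbf x$ is a set of disjoint trades. Its welfare $W(\mathbf x)$ is their total surplus, and $\mathit{OPT}=\max_{\mathbf x}W(\mathbf x)$.

**With-tip.** There are nonnegative purchase prices $p_s$, compensations $w_{bs}$ and tips $t_{bs}$. Courier $d$ gets $w_{bs}+t_{bs}-c_d(b,s)$ from delivering $(b,s)$, and zero from staying idle. The *minimum tip* $\underline t_{bs}$ is the least tip that makes $(b,s)$ a utility-maximizing choice for some courier, given the compensations and the other buyers' tips, when $b$ sets her other tips to zero.

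**Definition 2.1.** A *with-tip equilibrium* is a tuple $(\mathbf p,\mathbf w,\mathbf t,\mathbf x)$ such that:

- each courier's order, or idleness, maximizes her utility;
- each buyer's choice maximizes $v_b(s)-p_s-\underline t_{bs}$, with value zero for not buying, and a buyer who buys pays the minimum tip.

It is *subsidy-free* if $w_{bs}\le p_s$ for every delivered order.

This is the notion of GMP's Appendix B.1. Their market-clearing notion also requires zero prices at unsold stores, and zero compensations and tips on undelivered orders. Our positive results keep the second requirement. Our lower bounds assume neither.

**Store incentives.** We describe competitive equilibria by their payoffs.

**Definition 2.2.** Let $\mathbf x$ be an allocation, and call the set $L$ of stores that trade in it *listed*. A *curated equilibrium* consists of $\mathbf x$ and payoffs $u_i\ge0$ for $i\in B\cup L\cup D$ such that:

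- $u_b+u_s+u_d\ge g(b,s,d)$ for all $b\in B$, $s\in L$, $d\in D$, with equality for the trades in $\mathbf x$;
- buyers and couriers who do not trade have payoff zero.

This is a core outcome of the market $(B,L,D)$. It is also a budget-balanced competitive equilibrium of that market in the sense of GMP's Appendix E. To see this, price each trade so that the store receives $u_s$, the courier receives $u_d+c_d(b,s)$, and the buyer pays the sum. Conversely, the utilities in any such competitive equilibrium satisfy Definition 2.2.

It helps to view the payoffs $\mathbf u=(u_i)_{i\in B\cup D}$ as prices at which stores hire buyer–courier *pairs*. The most that store $s$ can earn is
$$\pi_s(\mathbf u)=\max\Big\{0,\ \max_{b,d}\big(g(b,s,d)-u_b-u_d\big)\Big\}.$$
Then $(\mathbf x,\mathbf u)$ defines a curated equilibrium exactly when each listed store's pair attains $\pi_s(\mathbf u)$ and every $i$ with $u_i>0$ trades. A store is *rationed* if it is unlisted and $\pi_s(\mathbf u)>0$. Every other agent receives what she demands.

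**Proposition 2.3.** *The allocation of every curated equilibrium is the allocation of a subsidy-free with-tip equilibrium. In that equilibrium all tips are zero, undelivered orders have zero compensation, and $p_s-w_{bs}=u_s$ for every delivered order $(b,s)$.*

The proof is in Appendix A. The platform can pass the margin $u_s$ to the store, which balances the budget exactly, or keep it as profit.

**Example 2.1.** Take two agents on each side. At either store, the pair $(b_1,d_1)$ has surplus $14$ and $(b_2,d_2)$ has surplus $10$. The crossed pairs $(b_1,d_2)$ and $(b_2,d_1)$ have surplus $13$ at $s_1$ and $-1$ at $s_2$. Then $\mathit{OPT}=24$. Suppose both stores are listed. Adding the constraints for the crossed pairs at $s_1$ and the uncrossed pairs at $s_2$ shows that the payoffs total at least $25$, which is impossible. Listing one store gives welfare $14$.

## 3 Equilibria in Every Market

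### 3.1 Equilibrium Existence

**Theorem 3.1.** *For every market and every $A\subseteq S$, there is a curated equilibrium with $L\subseteq A$ in which at most $|L|$ stores of $A$ are rationed.*

A fractional equilibrium always exists, and its pairs form a fractional matching between buyers and couriers. Rounding that matching fails only because an indifferent store may occupy several of its edges. The following standard lemma, proved in Appendix B, covers the case where this does not happen.

**Lemma 3.2.** *Suppose each store $s$ in some set has one pair $e_s$ and a weight $y_s>0$, and that every $i\in B\cup D$ has load $\lambda_i=\sum_{s:\,i\in e_s}y_s\le1$. Let $T\subseteq B\cup D$ satisfy*
$$\sum_{i\in T\cap B}(1-\lambda_i)<1\qquad\text{and}\qquad\sum_{i\in T\cap D}(1-\lambda_i)<1 .$$
*Then one can find in polynomial time a set $L$ of at least $\sum_sy_s$ stores whose pairs are disjoint and cover $T$.*

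We therefore look for a fixed point at which indifferent stores have weight zero.

*Proof of Theorem 3.1.* Assume first that the numbers $g(b,s,d)$ are linearly independent over $\mathbb Q$. The *options* of store $s$ are the pairs $e=(b,d)$, with payoff $f_{se}(\mathbf u)=g(b,s,d)-u_b-u_d$, and the empty option, with payoff $0$. Call $s$ *tied* at $\mathbf u$ if at least two options attain $\pi_s(\mathbf u)$.

*Step 1: if $\mathbf u$ vanishes outside $T$, at most $|T|$ stores are tied.* A tie between options $e$ and $e'$ of store $s$ gives
$$(\mathbf 1_e-\mathbf 1_{e'})\cdot\mathbf u=f_{se}(\mathbf 0)-f_{se'}(\mathbf 0).$$
Take one such equation for each tied store. If there were more than $|T|$, the integer vectors on the left, restricted to $T$, would satisfy a nontrivial rational relation. So would the right-hand sides. But these involve disjoint nonempty sets of the numbers $g(b,s,d)$, contradicting independence.

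*Step 2: a fixed point.* For a positive integer $K$, a store $s\in A$ and a pair $e$, put
$$y_{se}(\mathbf u)=K\cdot\max\Big\{0,\ f_{se}(\mathbf u)-\max_{e'\ne e}f_{se'}(\mathbf u)\Big\},\qquad \lambda_i(\mathbf u)=\sum_{s\in A}\sum_{e\ni i}y_{se}(\mathbf u),$$
where $e'$ ranges over all other options. These functions are continuous. Each store has at most one pair of positive weight, and that pair is its unique best option.

Fix $G>\max\{0,\max g\}$. By Brouwer's theorem, the map
$$u_i\mapsto\min\big\{G,\max\{0,\ u_i+\lambda_i(\mathbf u)-1\}\big\}$$
has a fixed point $\mathbf u^K\in[0,G]^{B\cup D}$. If $u_i^K=G$, then every pair containing $i$ is worse than the empty option. So $\lambda_i=0$ and the map decreases $u_i$, a contradiction. Hence $u^K_i<G$ for all $i$. It follows that $\lambda_i(\mathbf u^K)\le1$, with equality when $u_i^K>0$.

*Step 3: rounding and passing to the limit.* Let $T$ be the support of $\mathbf u^K$. Lemma 3.2 gives stores $L\subseteq A$ whose best pairs $e_s$ are disjoint and cover $T$. In particular, $|T|\le2|L|$.

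Let $K\to\infty$ along a subsequence on which $T$, $L$ and $(e_s)_{s\in L}$ are constant and $\mathbf u^K\to\mathbf u$. Each $e_s$ attains $\pi_s(\mathbf u)$, and $\mathbf u$ vanishes outside $T$. So the limit is a curated equilibrium.

*Step 4: counting.* Let $s\in A$ be listed or rationed. Then some pair $e$ attains $\pi_s(\mathbf u)$. If $s$ were not tied, $e$ would beat all other options by some $\delta>0$. This would give $y_{se}(\mathbf u^K)\ge K\delta/2>1$ for large $K$, although all loads are at most one. So $s$ is tied, and Step 1 yields
$$|L|+\#\{\text{rationed stores in }A\}\le|T|\le2|L|.$$

For arbitrary $g$, take linearly independent surplus functions converging to $g$. Their equilibrium payoffs are bounded. Pass to a subsequence on which the payoffs converge, while the allocation and the set of rationed stores are constant. The equilibrium conditions and the equalities $\pi_s(\mathbf u)=0$ hold in the limit, so no additional store becomes rationed. ∎

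### 3.2 Welfare and Profit

The first welfare theorem survives for the stores that are not rationed.

**Lemma 3.3.** *Let $(b_s,s,d_s)_{s\in C}$ be disjoint trades. A curated equilibrium that rations no store of $C$ has welfare at least $\sum_{s\in C}g(b_s,s,d_s)$.*

*Proof.* Unlisted stores of $C$ have $\pi_s(\mathbf u)=0$. Therefore
$$W=\sum_{i\in B\cup D}u_i+\sum_{s\in L}\pi_s(\mathbf u)\ \ge\ \sum_{s\in C}\big(u_{b_s}+u_{d_s}+\pi_s(\mathbf u)\big)\ \ge\ \sum_{s\in C}g(b_s,s,d_s).\qquad∎$$

For a sequence $\gamma_1\ge\dots\ge\gamma_q\ge0$, define
$$\Lambda(\gamma)=\max_{1\le k\le q}\ \sum_{k/2<i\le k}\gamma_i .$$

**Theorem 3.4.** *Let $\gamma_1\ge\dots\ge\gamma_q>0$ be the surpluses of the trades in an optimal allocation. There is a curated equilibrium, and hence a subsidy-free with-tip equilibrium, with welfare at least*
$$\Lambda(\gamma)\ \ge\ \frac{\mathit{OPT}}{\lceil\log_2(N+1)\rceil}.$$
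*If $\gamma_1\le R\gamma_q$, then also $\Lambda(\gamma)\ge \mathit{OPT}/(\lceil\log_2R\rceil+2)$.*

*Proof.* Apply Theorem 3.1 to the stores of the first $k$ trades. Listed stores are not rationed, so at least $\lceil k/2\rceil$ of these $k$ stores are not rationed. By Lemma 3.3, the welfare is at least the sum of the $\lceil k/2\rceil$ smallest of $\gamma_1,\dots,\gamma_k$. The best $k$ gives $\Lambda(\gamma)$.

Put $k_0=q$ and $k_{j+1}=\lfloor k_j/2\rfloor$. Each interval $(k_{j+1},k_j]$ has total surplus at most $\Lambda(\gamma)$. Since $q\le N$, the first $\lceil\log_2(N+1)\rceil$ intervals cover all the trades.

For the last claim, stop after $\lceil\log_2R\rceil+1$ intervals. At most $q/(2R)$ trades remain, and their total surplus is at most $(q/2)\gamma_q\le\Lambda(\gamma)$. ∎

Only the surplus function enters this argument, so the three sides are interchangeable. Every three-sided assignment game therefore has a subgame with a nonempty core and a $1/\lceil\log_2(N+1)\rceil$ fraction of the value, obtained by deleting players from any one prescribed side.

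Adding a reserve price gives a profit guarantee, proved in Appendix B. Write $H_N=\sum_{i\le N}1/i$.

**Corollary 3.5.** *Every market has a subsidy-free with-tip equilibrium in which the purchase prices collected exceed the compensations paid by at least $\mathit{OPT}/(5H_N)$.*

## 4 The Logarithm Is Necessary

### 4.1 Competitive Equilibria

The bound $\Lambda$ is tight for every sequence of surpluses.

**Theorem 4.1.** *For all $\gamma_1\ge\dots\ge\gamma_N\ge0$ and $\varepsilon>0$, there is a market with $N$ agents on each side and $\mathit{OPT}\ge\sum_i\gamma_i$ in which every curated equilibrium has welfare at most $\Lambda(\gamma)+\varepsilon$. Consequently, no guarantee for curated equilibria can exceed $\mathit{OPT}/\lfloor\log_2(N+1)\rfloor$.*

*Proof.* Let $a_j=4(N-j)$ and $\eta=\varepsilon/(4N^2)$. Define
$$g(b_j,s_i,d_j)=\gamma_i+\eta a_j\quad\text{for all }i,j,$$
$$g(b_i,s_i,d_{i+1})=g(b_{i+1},s_i,d_i)=\gamma_i+\eta(a_i-1)\quad\text{for }i<N.$$
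Call the trades in the second line *crossed*. All other trades have surplus $-1$, and so occur in no curated equilibrium. Clearly $\mathit{OPT}\ge\sum_i\gamma_i$. Fix a curated equilibrium.

First, no crossed trade occurs. Otherwise, take the least $i$ such that $s_i$ makes one. This trade uses exactly one of $b_i$ and $d_i$. By the minimality of $i$, the other does not trade and has payoff zero. The payoffs of $b_i,s_i,d_i$ then total at most $\gamma_i+\eta(a_i-1)<g(b_i,s_i,d_i)$, a contradiction.

Put $z_j=(u_{b_j}+u_{d_j})/\eta$ and $\rho=\max_j(a_j-z_j)$. Every listed store $s_i$ has payoff $\gamma_i+\eta\rho$. Moreover, $z_j=a_j-\rho$ if the pair $(b_j,d_j)$ trades, and $z_j=0$ otherwise.

Let $i$ be the least index of a listed store, and suppose that more than $i$ stores are listed. Then some pair $j\ge i+1$ trades, so $\rho\le a_{i+1}$. Hence $z_i\le a_i-\rho$ and $z_{i+1}\le a_{i+1}-\rho$. Adding the constraints for the two crossed trades of $s_i$ gives
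$$2a_i-2\ \le\ 2\rho+z_i+z_{i+1}\ \le\ a_i+a_{i+1}=2a_i-4,$$
which is impossible.

So at most $i$ stores are listed, all with index at least $i$. With $k=\min\{2i-1,N\}$, the welfare is at most $\gamma_i+\dots+\gamma_k+\varepsilon\le\Lambda(\gamma)+\varepsilon$.

Finally, take $\gamma_i=2^{-\lfloor\log_2i\rfloor}$, with partial sums $F$. Then $F(N)\ge\lfloor\log_2(N+1)\rfloor$. Since $\gamma_{2i}+\gamma_{2i+1}=\gamma_i$, we have $F(2r+1)=1+F(r)$. Thus $F(k)-F(\lfloor k/2\rfloor)\le1$ for every $k$, and $\Lambda(\gamma)=1$. ∎

With $\gamma_i=1$ and $N$ even, at most half of the stores can be listed, and all the others are rationed. So Theorem 3.1 is also tight.

### 4.2 Tips and Subsidies

The market above is no obstacle to with-tip equilibria, because GMP show that subsidies support any allocation that keeps all couriers busy. A lower bound for with-tip equilibria needs a different construction.

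**Theorem 4.2.** *For every integer $J\ge2$, there is a market with $N\le2\cdot4^JJ^3$ and $\mathit{OPT}\ge J$ in which every with-tip equilibrium has welfare at most $16$.*

The stores form $J$ classes of equal total value, and later classes consist of more stores of smaller value. Each store has three buyers of its own, who cannot agree on who gets it once a later store is cheap. Two parameters vary across stores. They ensure that the exceptions to this conflict cannot occur at many stores at once.

**The market.** A *type* is a pair $(\chi,z)$ with $\chi:\{1,\dots,J\}\to\{0,1\}$ and $z\in\{3,6,\dots,3J^3\}$. Class $j\in\{1,\dots,J\}$ contains $2^j$ stores of each type, so it has $n_j=2^{j}\cdot2^JJ^3$ stores. Let
$$Z=3J^3+2,\qquad a_j=10Z\cdot4^{J-j},\qquad \eta=\frac1{n(2a_1+1)}.$$

There are $n+1$ *regular* couriers. In addition, each store $s$ of class $j$ and type $(\chi,z)$ has two couriers $d_s^0,d_s^1$ and three buyers of *level* $j$: a *patron* $b_s$ and two *rivals* $r_s^0,r_s^1$. The *admissible* orders of these buyers are those from $s$ and those from stores of classes $k>j$. Each admissible order has a *bonus* and a set of *eligible* couriers, given below, where $\varphi(k)=a_j+z\chi(k)$.

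| Buyer | Store | Bonus | Eligible couriers |
|---|---|---|---|
| $b_s$ | $s$ | $2a_j$ | regular |
| $b_s$ | any store of class $k>j$ | $\varphi(k)$ | $d_s^{\chi(k)}$ |
| $r_s^c$ | $s$ | $2a_j+1$ | $d_s^c$ |
| $r_s^c$ | any store of class $k>j$ | $\varphi(k)+2\cdot\mathbf 1[\chi(k)\ne c]$ | regular |

An admissible order from a store of class $k$ has value $1/n_k+\eta\cdot\text{bonus}$, and we call $1/n_k$ its *base value*. Other orders have value zero. Delivery by an eligible courier costs zero. Every other delivery costs more than the sum of all valuations.

The bonuses of a level-$j$ buyer for later stores lie in $[a_j,a_j+Z]$, and $Z\le0.1a_k$ for every $k$.

*Proof of Theorem 4.2.* We have $N=n<2n_J$. Selling every store to its patron shows that $\mathit{OPT}\ge J$.

Fix a with-tip equilibrium of positive welfare. All its orders are admissible and are delivered by eligible couriers. Bonuses contribute at most $1$ to the welfare, so it suffices to bound the total base value by $15$.

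For a sold store $s$ of class $k$, write the price plus the tip paid by its buyer as $1/n_k+\eta\mu(s)$, and call $\mu(s)$ its *markup*. Write buyer $b$'s utility as $\eta U_b\ge0$. Then $U_b$ is her bonus minus the markup if she buys, and zero otherwise. An order with an idle eligible courier has minimum tip zero. So for every admissible order $(b,s)$ from a sold store,
$$U_b\ge\text{bonus}(b,s)-\mu(s)\quad\text{if an eligible courier is idle.}\tag{1}$$
Some regular courier is always idle.

*Bounds on markups.* Let $P_k$ be the least markup of a sold store of class $k$, with $P_k=\infty$ if there is none. Let $Q_k=\min\{a_k,P_{k+1},\dots,P_J\}$.

Consider a sold store $s$ of class $k$. Any of its three buyers who does not buy $s$ has $U\le a_k+Z-Q_k$. If $b_s$ does not buy $s$, apply (1) to $(b_s,s)$. If she does, both $d_s^0$ and $d_s^1$ are idle, and we apply (1) to $(r_s^0,s)$. In either case $\mu(s)\ge Q_k+a_k-Z$. Backward induction on $k$ shows that $Q_k\ge0$, and so
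$$\mu(s)\ge Q_k+0.9a_k\ge0.9a_k\quad\text{for every sold store $s$ of class }k.\tag{2}$$
The bonuses of a buyer of level $j>k$ are at most $2a_j+1\le0.6a_k$. Hence
$$\mu(s)\le0.6a_k\quad\text{if $s$ is bought by a buyer of level greater than }k.\tag{3}$$
Let $j^*$ be the largest level of a buyer who buys. For $k<j^*$, (3) shows that $Q_k\le0.6a_k$. In particular, $Q_k$ is the markup of a sold store in a class later than $k$.

*Claim: if $b_s$ buys a later store, then neither rival of $s$ buys $s$.* Suppose that $s$ has class $j$, that $b_s$ buys $s'$ of class $k>j$, and that $r_s^c$ buys $s$. They use different couriers, so $\chi(k)\ne c$. Their utilities sum to $\varphi(k)+2a_j+1-\mu(s)-\mu(s')$. Regular couriers are eligible for both $(b_s,s)$ and $(r_s^c,s')$. So (1) makes the same sum at least $\varphi(k)+2a_j+2-\mu(s)-\mu(s')$, a contradiction.

We now divide the sold stores into four cases.

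**Case I. Stores of class at least $j^*$.** Fewer than $6n_{j^*}$ buyers have level at most $j^*$. Each of these stores has base value at most $1/n_{j^*}$, so together they contribute at most $6$.

**Case II. Stores of class $k<j^*$ bought by another store's rival.** By (2), some later sold store has a markup that is smaller by at least $0.9a_k>Z$. The rival can order from it through a regular courier, which contradicts (1). So there are no such stores.

**Case III. Stores $s$ of class $j<j^*$ bought by one of their own buyers.** Suppose a rival $r$ buys $s$. By the claim, $b_s$ buys nothing, so $\mu(s)\ge2a_j$ and $U_r\le1$. But (1) gives $U_r\ge a_j-Q_j\ge0.4a_j>1$. Therefore $b_s$ buys $s$, and $d_s^0,d_s^1$ are idle.

Let $k>j$ maximize $\varphi(k)-P_k$. Call the maximum $M$, which is positive, and put $c=\chi(k)$. By (1), $U_{b_s}\ge M$ and
$$U_{r_s^c}\ \ge\ 2a_j+1-\mu(s)\ =\ U_{b_s}+1\ \ge\ M+1 .$$
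So $r_s^c$ buys a store of some class $k'>j$. As $\varphi(k')-P_{k'}\le M$, this requires $\chi(k')\ne c$ and $\varphi(k')-P_{k'}\ge M-1$. Since $|\varphi(k)-\varphi(k')|=z$, the number $z$ lies within $1$ of $|P_k-P_{k'}|$.

The possible values of $z$ are $3$ apart, so at most $J^2$ of the $J^3$ values lie within $1$ of such a difference. This case therefore covers at most a $1/J$ fraction of each class, and contributes at most $1$.

**Case IV. Stores of class $k<j^*$ bought by another store's patron.** Let $\mathcal K$ be the set of classes in which this happens. For $k\in\mathcal K$, let $j(k)<k$ be the largest level of such a patron. Let $E(k)$ be the set of classes containing a store bought by a buyer of level greater than $k$. All classes in $E(k)$ are later than $k$.

Suppose that $b_s$, where $s$ has type $(\chi,z)$, buys a later store of class $k$. Let $k'\in E(k)$. By (2) and (3), class $k'$ has a sold store whose markup is smaller than that of her store by at least $0.3a_k>Z$. If $\chi(k')\ne\chi(k)$, then $d_s^{\chi(k')}$ is idle by the claim, contradicting (1). So $\chi$ is constant on $E(k)\cup\{k\}$.

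Only a $2^{-|E(k)|}$ fraction of the types have this property. Hence at most $2^{1-|E(k)|}n_{j(k)}$ such patrons buy from class $k$. Their purchases have total base value at most $2^{1-h(k)}$, where
$$h(k)=|E(k)|+k-j(k)\ge1 .$$

For each $h$, at most $2h$ classes in $\mathcal K$ have $h(k)\le h$. Indeed, let $k$ be the first of them. At most $h+1$ of them lie in $[k,k+h]$. Any later one, $k'$, has $j(k')\ge k'-h>k$. It therefore belongs to $E(k)$, which has at most $h-1$ elements. So this case contributes at most $\sum_{h\ge1}2h\cdot2^{1-h}=8$.

The total base value is at most $6+1+8=15$. ∎

Theorems 3.4 and 4.2 show that the worst-case ratio for with-tip equilibria is $\Theta(\log N)$, with or without subsidies. Profit never exceeds welfare in equilibrium, so Corollary 3.5 is tight up to a constant factor as well.

## 5 Computing Equilibria

In this section, valuations and costs are rational.

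### 5.1 Listing Stores

We replace the fixed point by a linear program in which store capacities are small enough that the indifferent stores can be discarded.

**Theorem 5.1.** *A curated equilibrium, and hence a subsidy-free with-tip equilibrium, with welfare at least $\mathit{OPT}/(39\sqrt N)$ can be computed in polynomial time.*

*Proof.* Assume $\mathit{OPT}>0$. Greedily choose disjoint trades of largest positive surplus, with surpluses $\gamma_1\ge\dots\ge\gamma_q$. Each chosen trade meets at most three optimal trades, so $\sum_i\gamma_i\ge\mathit{OPT}/3$. The first trade alone, with all its surplus given to the store, is a curated equilibrium of welfare $\gamma_1$.

Let $r\ge1$ satisfy $k:=(r+1)(2r+3)\le q$. Let $A$ consist of the stores of the first $k$ trades, and put $\alpha=1/(2r+3)$. Maximize surplus over fractional allocations of the stores in $A$, with capacity $\alpha$ for stores and $1$ for buyers and couriers. Compute a basic optimal solution and an optimal dual solution, with prices $\mathbf u$ on $B\cup D$. The dual variable of store $s$ is $\pi_s(\mathbf u)$. By complementary slackness, every pair used by $s$ attains $\pi_s(\mathbf u)$, and every agent with a positive dual variable is at capacity.

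The total weight is at most $\alpha k=r+1$, so at most $2r+2$ buyer and courier constraints are tight. A basic solution has no more positive variables than tight capacity constraints, and each tight store has a positive variable. So at most $2r+2$ stores use more than one pair. Their total weight is less than $1$. Discard them, and apply Lemma 3.2 with $T$ the support of $\mathbf u$. This gives a curated equilibrium.

Let $A_0=\{s\in A:\pi_s(\mathbf u)=0\}$. The stores in $A\setminus A_0$ were at capacity, so
$$|L|>\alpha(k-|A_0|)-1=r-\alpha|A_0| .$$
Thus $|A_0|\ge r$ or $|L|\ge r$. By Lemma 3.3, the welfare is at least $r\gamma_k$.

Return the best equilibrium found over all $r$, including the single trade, and let $W$ be its welfare. Since $k\le10r^2$, every $i\le q$ satisfies
$$\gamma_i\le \frac{W}{\max\{1,\lfloor\sqrt{i/10}\rfloor\}}\le2W\sqrt{10/i}.$$
Summing gives $\mathit{OPT}/3\le13\sqrt N\,W$. ∎

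### 5.2 Admitting Couriers

Suppose now that the platform also decides which couriers are online. Equilibrium is then required in the market consisting of all buyers, the listed stores and the admitted couriers. The benchmark $\mathit{OPT}$ still refers to the full market. This additional control removes the logarithm.

**Theorem 5.2.** *In expected polynomial time, one can compute a set $D'\subseteq D$ and a curated equilibrium of $(B,S,D')$ with welfare at least $\mathit{OPT}/5$.*

We use the main theorem of Graf, Harris and Haxell (2021). Fix $\varepsilon>0$. Suppose that a graph with real vertex weights and maximum degree $\Delta$ has its vertices partitioned into blocks, each of size $Q\ge(2+\varepsilon)\Delta$. Then a randomized algorithm finds, in expected polynomial time, an independent set with exactly one vertex in each block and with weight at least $1/Q$ times the total.

*Proof of Theorem 5.2.* Maximize surplus over fractional allocations with capacity $1$ for buyers and $1/5$ for stores and couriers. The optimum is at least $\mathit{OPT}/5$. Let $\mathbf y$ be an optimal solution, and let $(u_i)$ be an optimal dual solution.

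Give each buyer a null trade of surplus zero that absorbs her unused capacity, and put $Q=100mnl$. For each buyer, round the numbers $Qy_{bsd}$, including the null one, to adjacent integers with sum $Q$. Among the fractional numbers, round up those of largest surplus, so that the total surplus does not decrease. The buyer's block contains that many copies of each trade, each weighted by its surplus.

Join copies in different blocks if they share a store or a courier. Each store and each courier appears in at most $Q/5+mnl=0.21Q$ copies. So $\Delta\le0.42Q$, and the cited theorem applies with $\varepsilon=1/3$. It returns an allocation of welfare at least $\mathit{OPT}/5$.

List the stores and admit the couriers that trade, and use the dual variables as payoffs. Dual feasibility gives the inequalities of Definition 2.2. Complementary slackness gives equality on the chosen trades. A buyer with $u_b>0$ was at capacity, so her block has no null copy and she trades. ∎

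## 6 Discussion

Choosing which stores to list is enough to restore exact competitive equilibrium in every three-sided market, at a logarithmic cost in welfare. Subsidies can improve particular markets a great deal, but they improve the worst-case guarantee by at most a constant factor. Control over a second side reduces the cost to a constant.

We leave three questions open.

- Can the guarantee of Theorem 3.4 be attained in polynomial time? An efficient version of Theorem 3.1 with $O(|L|)$ rationed stores would attain it up to a constant factor.
- What is the leading constant for with-tip equilibria? Theorem 4.1 determines it only for curated equilibria.
- We take valuations and costs as known, as GMP do. Which of these guarantees survive when agents report them strategically?

## A Missing Proofs in Section 2

*Proof of Proposition 2.3.* For each trade $(b,s,d)$ in $\mathbf x$, set $w_{bs}=u_d+c_d(b,s)$ and $p_s=u_s+w_{bs}$. Set all other compensations and all tips to zero. Price the unlisted stores above every valuation. Each buyer $b$ then has utility $u_b$, and each courier $d$ has utility $u_d$.

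For a delivered order $(b,s)$ and any courier $d'$,
$$w_{bs}-c_{d'}(b,s)=g(b,s,d')-u_b-u_s\le u_{d'} .$$
Undelivered orders give nonpositive utility. So every courier maximizes her utility, and delivered orders have minimum tip zero.

An undelivered order $(b,s)$ has $\underline t_{bs}=\min_d\{c_d(b,s)+u_d\}$. If $s$ is listed, then $p_s\ge u_s$, and so
$$v_b(s)-p_s-\underline t_{bs}\le\max_d\{g(b,s,d)-u_s-u_d\}\le u_b .$$
If $s$ is unlisted, the left side is negative. So every buyer maximizes her utility. ∎

## B Missing Proofs in Section 3

*Proof of Lemma 3.2.* View the stores as edges of a bipartite multigraph on $B\cup D$. Every nonempty $X\subseteq T\cap B$ has total load greater than $|X|-1$. Loads are at most one, so $X$ has at least $|X|$ neighbors. By Hall's theorem, some matching covers $T\cap B$. Likewise, some matching covers $T\cap D$.

In a bipartite graph, if a subset of each side can be covered by a matching, then one matching covers both subsets (Mendelsohn and Dulmage, 1958). Enlarge such a matching to a maximum matching along augmenting paths, which keeps covered vertices covered. By König's theorem, its size is at least the size $\sum_sy_s$ of the fractional matching. All steps take polynomial time. ∎

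*Proof of Corollary 3.5.* Assume $\mathit{OPT}>0$, and let $\gamma$ be as in Theorem 3.4. Some $k$ satisfies $k\gamma_k\ge\mathit{OPT}/H_N$. Put $\theta=4\gamma_k/5$. Apply Theorem 3.1 to the surplus function $g-\theta$ and the set $A$ of stores of the first $k$ trades.

At most $2|L|$ stores of $A$ are listed or rationed. Consider any other $s\in A$, with optimal trade $(b_s,s,d_s)$. It satisfies $u_{b_s}+u_{d_s}\ge\gamma_k-\theta>0$, so $b_s$ or $d_s$ trades. Only $2|L|$ buyers and couriers trade, so there are at most $2|L|$ such stores. Hence $|L|\ge k/4$.

Adding $\theta$ to the payoff of each listed store gives a curated equilibrium for $g$. By Proposition 2.3, the platform's total margin is at least $\theta|L|\ge k\gamma_k/5\ge\mathit{OPT}/(5H_N)$. ∎
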